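# Autoreducibility of Complete Sets, One Quantifier at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

A set is autoreducible if membership of a string can be recovered in polynomial time from the membership of other strings. Buhrman, Fortnow, van Melkebeek and Torenvliet proved that every Turing-complete set for a $\Delta$-level of the exponential-time hierarchy has this property, whereas some Turing-complete set for doubly exponential space lacks it. We give simpler proofs of both halves of their theorem.

For the first half, a single lemma replaces an existential quantifier by a test of two candidate witnesses. For the second, we write down a complete set with repetitions and flip a bit whenever it would change the value in a certain AND–OR tree. The same arguments give the nonadaptive versions of both results and the probabilistic version of the second.

## 1 Introduction

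Two complexity classes must differ if the complete sets of one all share a property that some complete set of the other lacks. Buhrman, Fortnow, van Melkebeek and Torenvliet [3] carried out this plan, a counterpart of Post's Program, with autoreducibility as the property.

The notion goes back to Trakhtenbrot [10], and its polynomial-time form to Ambos-Spies [1]. Beigel and Feigenbaum [2] established it for the Turing-complete sets of PSPACE and of each level of the polynomial-time hierarchy. The main theorem of [3] consists of two statements about larger classes:

- For each $k \geqslant 0$, every Turing-complete set for $\Delta_{k+1}^{\mathrm{EXP}}$ is autoreducible.
- Some set that is Turing-complete for EEXPSPACE, even with two queries, is not autoreducible.

Later work took up other classes and reducibilities. Glaßer, Nguyen, Reitwießner, Selman and Witek [5] treated logarithmic-space and restricted truth-table reductions, and Nguyen and Selman [7] built complete sets for NEXP that resist restricted autoreductions. Hirahara [6] studied the related task of computing with two oracles of which one is honest. For the two statements above we know of no earlier proofs simpler than those of [3], so we compare with these.

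The original autoreduction extracts two purported computations from the complete set $A$, one assuming $x \in A$ and one assuming $x \notin A$, and looks for their first disagreement. If that is an oracle answer, the two sides play a $k$-round game with recursively defined strategies. The outcome of the game may be disputed in turn, which calls for a second pair of computations and a second search. Our proof has no game, no comparison of computations, and no case analysis over where they differ. We show that the predicates one can evaluate without querying $x$ are closed under existential quantification, provided witnesses can be found. The theorem then follows from textbook descriptions of $\mathrm{P}$, $\Sigma_k^{\mathrm{P}}$ and $\Delta_{k+1}^{\mathrm{P}}$ by quantifiers.

The original nonautoreducible set is built by cutting each stage into blocks of lengths, forming two quantified formulas over the blocks, showing by an exchange of quantifiers that one of them is true, and running one of two constructions accordingly. We use one tree per stage and one rule for setting the coding bits. Diagonalization and completeness both follow from a single invariant.

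Several ingredients are inherited. Running a reduction under both assumptions about $x$, checking a computation at one position supplied by the oracle, and coding on two tracks with the diagonal bit naming the reliable one all come from [3]. Our tree is a bit-by-bit form of their coding game. Verifying a witness from an untrusted source appears in [3, Theorem 4.9] and in Hirahara's selector for $\mathrm{P}^{\mathrm{NP}}$ [6]. Our induction on quantifiers follows the pattern of the Tarski–Vaught test in model theory [9]. What we add is the closure property and the flipping rule, which make the remaining machinery unnecessary.

Section 2 fixes notation. Section 3 proves the negative results and Section 4 the positive ones, each starting with the adaptive case. The whole proof of the main theorem is in Sections 3.1 and 4.1. Section 5 derives the separations, and Section 6 describes the limits of the arguments.

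## 2 Notation and Preliminaries

Let $\Sigma = \{0,1\}$. We identify a set with its characteristic function. Exponential means $2^{n^{O(1)}}$, and EEXPSPACE is the class of sets decidable in space $2^{2^{n^{O(1)}}}$. As usual, $\Sigma_0^{\mathrm{P}} = \mathrm{P}$, $\Sigma_{k+1}^{\mathrm{P}} = \mathrm{NP}^{\Sigma_k^{\mathrm{P}}}$, $\Delta_{k+1}^{\mathrm{P}} = \mathrm{P}^{\Sigma_k^{\mathrm{P}}}$ and $\Delta_{k+1}^{\mathrm{EXP}} = \mathrm{EXP}^{\Sigma_k^{\mathrm{P}}}$. The unions of the last two over all $k$ are PH and EXPH.

We use two standard facts [8, 11]. First, for $j \geqslant 1$ every $\Sigma_j^{\mathrm{P}}$ predicate has the form $\exists y \in \Sigma^{q(|w|)} : \neg\Psi(w,y)$, with $q$ a polynomial and $\Psi \in \Sigma_{j-1}^{\mathrm{P}}$. Second, each $\Sigma_j^{\mathrm{P}}$ is closed under conjunctions and disjunctions of polynomially many instances.

A *reduction* is an oracle machine that runs in polynomial time whatever answers it receives. It is *nonadaptive* if it writes down all its queries before receiving any answer. We write $\leqslant_{\mathrm{T}}^{\mathrm{P}}$ and $\leqslant_{\mathrm{tt}}^{\mathrm{P}}$ for the two reducibilities, and $\leqslant_{c\text{-T}}^{\mathrm{P}}$ and $\leqslant_{c\text{-tt}}^{\mathrm{P}}$ when at most $c$ queries are allowed.

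**Definition 2.1** *An* autoreduction *of $A$ is a reduction that decides $A$ with oracle $A$ and on input $x$ never queries $x$. A set that has one is* autoreducible.

A *probabilistic* autoreduction may toss coins and must be correct with probability at least $2/3$.

## 3 Nonautoreducibility Results

This section proves the following two theorems of [3].

**Theorem 3.1** *Some $\leqslant_{2\text{-T}}^{\mathrm{P}}$-complete set for* EEXPSPACE *has no autoreduction, not even a probabilistic one.*

**Theorem 3.2** *Some $\leqslant_{3\text{-tt}}^{\mathrm{P}}$-complete set for* EXPSPACE *has no nonadaptive autoreduction.*

Here we identify strings with the numbers $0,1,2,\ldots$ in length-lexicographic order. A string $z$ of length $n$ then satisfies $2^n - 1 \leqslant z < 2^{n+1}$. We write $A{\upharpoonright}z$ for the bit sequence $A(0)\cdots A(z-1)$.

### 3.1 Adaptive Autoreductions

We want to copy a complete set $K$ into $A$ and make a given machine err on an input $t$. The machine may query strings on which $K$ is too expensive to evaluate while deciding $A(t)$. So we predict its answer without looking at $K$ there, and flip later bits when needed to keep the prediction true. The flips will all occur at positions of one parity, leaving $K$ intact at the others.

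**Lemma 3.3** *For every set $K$ there is a set $A$ such that:*

1. *$A$ has no probabilistic autoreduction.*
2. *$K \leqslant_{2\text{-T}}^{\mathrm{P}} A$.*
3. *$A(z)$ can be computed from $K(0),\ldots,K(z)$ in space $2^{O(z)}$.*

**Proof** (of Lemma 3.3)
Let $M_0, M_1, \ldots$ be a standard list of the probabilistic oracle machines in which each occurs infinitely often. Put $t_0 = 0$ and $t_{i+1} = 2^{t_i+2}$. These numbers are multiples of 4, and any query written within $t_i$ steps is less than $t_{i+1}$.

For each $i$, consider the binary tree of all bit sequences $\sigma$ of length at most $t_{i+1}$. Give a leaf $\sigma = \sigma_0\sigma_1\cdots$ the value $v_i(\sigma) = 1$ if $M_i$ with oracle $\{z \neq t_i : \sigma_z = 1\}$ accepts the input $t_i$ within $t_i$ steps with probability more than $1/2$, and the value 0 otherwise. At inner nodes put

$$
v_i(\sigma) = \begin{cases} v_i(\sigma 0) \wedge v_i(\sigma 1) & \text{if } |\sigma| \text{ is even,}\\ v_i(\sigma 0) \vee v_i(\sigma 1) & \text{if } |\sigma| \text{ is odd.}\end{cases}
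$$

Every inner node shares its value with at least one child. If $|\sigma| \not\equiv v_i(\sigma) \pmod 2$, the node is a true AND or a false OR, and shares its value with both children.

Define $A$ bit by bit. For $t_i \leqslant z < t_{i+1}$, let $\sigma = A{\upharpoonright}z$ and $c = K(\lfloor z/4 \rfloor)$, and set

$$
A(z) = \begin{cases} 1 - v_i(\sigma) & \text{if } z = t_i,\\ c & \text{if } z > t_i \text{ and } v_i(\sigma c) = v_i(\sigma),\\ 1-c & \text{otherwise.}\end{cases}
$$

Then

$$
v_i(A{\upharpoonright}z) = 1 - A(t_i) \qquad \text{for } t_i \leqslant z \leqslant t_{i+1}. \tag{1}
$$

Indeed, (1) holds for $z = t_i$ by definition. Appending $A(t_i)$ preserves the value because the leaves ignore that bit. Each later bit is chosen to lead to a child of the same value. We now check the three properties.

1. Suppose $M$ is a probabilistic autoreduction of $A$. The string $t_i$ has length at most $\log_2(t_i+1)$, so we can choose $i$ with $M_i = M$ so large that $M$ always halts on $t_i$ within $t_i$ steps. Its queries are less than $t_{i+1}$ and differ from $t_i$. Its majority answer with oracle $A$ is therefore $v_i(A{\upharpoonright}t_{i+1})$, which is wrong by (1).

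2. Given $y$, find in polynomial time the $t_i$ with $t_i \leqslant 4y < t_{i+1}$, and let $z = 4y + 2 + A(t_i)$. Then $t_i < z < t_{i+1}$, and (1) gives $z \not\equiv v_i(A{\upharpoonright}z) \pmod 2$. Both children of $A{\upharpoonright}z$ share its value, so bit $z$ is not flipped. Hence
$$K(y) = A\bigl(4y + 2 + A(t_i)\bigr).$$

3. Compute $A(0), \ldots, A(z)$ in order. This involves only trees with $t_i \leqslant z$, which have depth at most $2^{z+2}$. Depth-first evaluation stores a constant number of bits per level. At a leaf we run through all sequences of $t_i$ coin tosses, using additional space polynomial in $z$. □

**Proof** (of Theorem 3.1)
Apply Lemma 3.3 to a many-one complete set $K$ for EEXPSPACE. An input $z$ of length $n$ is less than $2^{n+1}$, so property 3 puts $A$ in EEXPSPACE. Properties 1 and 2 give the rest. □

### 3.2 Nonadaptive Autoreductions

**Proof** (of Theorem 3.2)
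Use the same construction, with $K$ many-one complete for EXPSPACE and with the $M_i$ ranging over deterministic nonadaptive machines. As before, none of them is an autoreduction of $A$. The three queries $t_i$, $4y+2$ and $4y+3$ determine $K(y)$.

The leaf values of the $i$-th tree now depend on at most $t_i$ positions, which we can list by running $M_i$. At any other position the two subtrees carry identical values. So an evaluation needs to branch on, and store, only the listed positions. The space in property 3 drops to a polynomial in $z$, and $A \in \mathrm{EXPSPACE}$. □

## 4 Autoreducibility Results

We turn to the positive theorems of [3].

**Theorem 4.1** *Let $k \geqslant 0$. If $A$ is $\leqslant_{\mathrm{T}}^{\mathrm{P}}$-complete for $\Delta_{k+1}^{\mathrm{EXP}}$, then $A$ has an autoreduction.*

**Theorem 4.2** *Let $k \geqslant 0$. If $A$ is $\leqslant_{\mathrm{tt}}^{\mathrm{P}}$-complete for $\Delta_{k+1}^{\mathrm{P}}$, then $A$ has a nonadaptive autoreduction.*

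### 4.1 Adaptive Autoreductions

Fix $k$ and a $\leqslant_{\mathrm{T}}^{\mathrm{P}}$-complete set $A$ for $\Delta_{k+1}^{\mathrm{EXP}}$.

To decide whether a witness exists, we ask $A$ for one. Since we may not query $x$, we get two candidates, one for each value of $A(x)$, and we test both. We never need to learn which candidate came from the right value. The candidates may be exponentially long, so we handle them through access to their bits.

**Definition 4.1** *A* family *is a function $f : \Sigma^* \to \Sigma^*$ such that $|f(x)|$, written in binary, is computable from $x$ in polynomial time. It is* visible *if a polynomial-time machine with oracle $A$, given $x$ and a position $j$ in binary, finds the $j$-th bit of $f(x)$ without querying $x$.*

*A predicate $\Phi(w_1, \ldots, w_m)$ is* safe *if, for all visible $f_1, \ldots, f_m$, the one-bit family $x \mapsto \Phi(f_1(x), \ldots, f_m(x))$ is visible.*

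Families have at most exponential length, and our goal is to show that $x \mapsto A(x)$ is visible. We abbreviate a tuple of arguments as $w$ and write $|w|$ for its total length.

Boolean combinations of safe predicates are safe. So is every *local* predicate, meaning one decidable in time polynomial in $\log |w|$ given the lengths of its arguments and random access to their bits. Quantifiers are handled by the next lemma, the only place where we use the hardness of $A$.

**Lemma 4.3** *Let $\Psi$ be safe, let $q$ be a polynomial, and let*
$$\Phi(w) \iff \exists y \in \Sigma^{q(|w|)} : \Psi(w,y).$$
*Suppose that a function $h$, computable in polynomial time with a $\Sigma_k^{\mathrm{P}}$ oracle, maps $w$ to such a $y$ whenever one exists. Then $\Phi$ is safe.*

**Proof** (of Lemma 4.3)
We may assume $|h(w)| = q(|w|)$ for all $w$. Let $f$ be a tuple of visible families, and consider the family $g(x) = h(f(x))$.

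We can compute $g(x)$ in exponential time with a $\Sigma_k^{\mathrm{P}}$ oracle. First write out $f(x)$. This takes exponentially many queries to $A$, each of polynomial length, which we answer with the $\Delta_{k+1}^{\mathrm{EXP}}$ algorithm for $A$. Then apply $h$. Hence the set
$$B = \{\langle x, j\rangle : \text{the } j\text{-th bit of } g(x) \text{ is } 1\}$$
lies in $\Delta_{k+1}^{\mathrm{EXP}}$, and there is a reduction $R$ from $B$ to $A$.

For $b \in \{0,1\}$, let $g_b(x)$ be the string of length $|g(x)|$ whose $j$-th bit is the output of $R$ on $\langle x,j\rangle$ when the query $x$ is answered by $b$ and all other queries by $A$. Both $g_0$ and $g_1$ are visible, and $g(x) = g_{A(x)}(x)$. Therefore

$$
\Phi(f(x)) \iff \Psi(f(x), g_0(x)) \,\vee\, \Psi(f(x), g_1(x)). \tag{2}
$$

Indeed, if a witness exists then $g(x)$ is one, and if none exists then both candidates fail. Since $\Psi$ is safe, the right-hand side of (2) is visible. □

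**Lemma 4.4** *Every predicate $\Phi$ in $\Delta_{k+1}^{\mathrm{P}}$ is safe.*

**Proof** (of Lemma 4.4)
We apply Lemma 4.3 to three standard normal forms.

*Step 1: $\Phi \in \mathrm{P}$.* Take a one-tape polynomial-time machine for $\Phi$ that halts with its head on the first cell. As in Cook's theorem [4], its tableau on $w$ is a square array of polynomial size whose rows are the successive configurations, with a constant number of bits per entry. An array $y$ of this size is the tableau of an accepting run on $w$ exactly when its entries pass these tests:

- an entry in the top row agrees with the initial configuration;
- any other entry follows by the transition rule from the at most three entries above it;
- the bottom left entry also shows the accepting state.

Let $E(w,y,u)$ say that $u$ begins with the address of an entry of $y$ that fails its test. This predicate is local, hence safe, and
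$$\Phi(w) \iff \exists y\, \neg\, \exists u : E(w,y,u),$$
where $y$ and $u$ have suitable polynomial lengths. In polynomial time we can find a witness $u$ by scanning $y$, and a witness $y$ by running the machine. Two applications of Lemma 4.3 show that $\Phi$ is safe.

*Step 2: $\Phi \in \Sigma_j^{\mathrm{P}}$ with $j \leqslant k$.* We use induction on $j$, with Step 1 as the base. For $j \geqslant 1$, write $\Phi(w)$ as $\exists y : \neg\Psi(w,y)$ with $\Psi \in \Sigma_{j-1}^{\mathrm{P}}$. Then $\neg\Psi$ is safe, and prefix search with a $\Sigma_j^{\mathrm{P}}$ oracle finds a witness. Lemma 4.3 applies.

*Step 3: $\Phi \in \Delta_{k+1}^{\mathrm{P}}$.* Let $M$ be a reduction from $\Phi$ to a set $S \in \Sigma_k^{\mathrm{P}}$, and let the polynomial $q$ bound its running time. For $y \in \Sigma^{q(|w|)}$, run $M$ on $w$ with the bits of $y$ as the successive oracle answers. Let $Y(w,y)$ say that this run accepts and every query answered 1 lies in $S$. Let $N(w,y)$ say that some query answered 0 lies in $S$. Both predicates are in $\Sigma_k^{\mathrm{P}}$, hence safe, and
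$$\Phi(w) \iff \exists y : Y(w,y) \wedge \neg N(w,y).$$
When $\Phi(w)$ holds, the sequence of true answers, padded with zeros, is a witness. We can compute it with oracle $S$, so Lemma 4.3 applies once more. □

**Proof** (of Theorem 4.1)
Let $M$ decide $A$ with a $\Sigma_k^{\mathrm{P}}$ oracle in time $2^{p(n)}$, where $p$ is a polynomial. Let $\Phi(x,u)$ say that $M$ with this oracle accepts $x$ within $|u|$ steps. Then $\Phi \in \Delta_{k+1}^{\mathrm{P}}$, so $\Phi$ is safe. The families $x \mapsto x$ and $x \mapsto 0^{2^{p(|x|)}}$ are visible without any queries. Hence $A(x) = \Phi(x, 0^{2^{p(|x|)}})$ is visible, which means that $A$ is autoreducible. □

### 4.2 Nonadaptive Autoreductions

**Proof** (of Theorem 4.2)
Let $A$ be $\leqslant_{\mathrm{tt}}^{\mathrm{P}}$-complete for $\Delta_{k+1}^{\mathrm{P}}$. In Definition 4.1, admit only families of polynomial length and only nonadaptive machines. Boolean combinations of safe predicates remain safe. In the proof of Lemma 4.3, the set $B$ now lies in $\Delta_{k+1}^{\mathrm{P}}$. We can thus take $R$ nonadaptive, so $g_0$ and $g_1$ are visible in the new sense and the lemma holds.

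Step 1 of Lemma 4.4 becomes immediate, because one round of queries reveals all bits of the arguments. Steps 2 and 3 are unchanged. So the predicate $A$ itself is safe, and we apply it to the family $x \mapsto x$. □

## 5 Separation Results

As in [3], the two kinds of results combine to separate classes. These separations also follow from the space hierarchy theorem.

**Corollary 5.1** $\mathrm{EXPH} \neq \mathrm{EEXPSPACE}$ *and* $\mathrm{PH} \neq \mathrm{EXPSPACE}$.

**Proof**
If $\mathrm{EXPH} = \mathrm{EEXPSPACE}$, the set of Theorem 3.1 lies in some $\Delta_{k+1}^{\mathrm{EXP}}$ and is Turing-complete for it, contrary to Theorem 4.1. Theorems 3.2 and 4.2 give the second statement in the same way. □

## 6 Conclusion

The positive half of the theorem of [3] rests on the equivalence (2), and the negative half on the invariant (1).

The proof also shows where the positive argument stops. Each use of Lemma 4.3 calls a new reduction, whose running time depends on the families built so far. We therefore get a polynomial bound only for a fixed number of quantifiers, and the argument does not reach EXPSPACE.

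On the negative side, our tree alternates at every level. The blocks of [3] keep the number of alternations small. The main theorem does not need this, but [3] uses it for a further result that we have not reproved: if all Turing-complete sets for EXPSPACE are autoreducible, then $\mathrm{NL} \neq \mathrm{NP}$. An extension of Section 4.1 to EXPSPACE would thus separate those two classes.

## References

[1] K. Ambos-Spies. P-mitotic sets. In *Logic and Machines*, LNCS 171, pages 1–23. Springer, 1984.

[2] R. Beigel and J. Feigenbaum. On being incoherent without being very hard. *Computational Complexity*, 2:1–17, 1992.

[3] H. Buhrman, L. Fortnow, D. van Melkebeek, and L. Torenvliet. Separating complexity classes using autoreducibility. *SIAM Journal on Computing*, 29(5):1497–1520, 2000. Theorem numbers refer to arXiv:math/9807185, where the results reproved here are Theorems 3.1–3.3, 4.3 and 4.4.

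[4] S. Cook. The complexity of theorem-proving procedures. In *Proc. 3rd STOC*, pages 151–158, 1971.

[5] C. Glaßer, D. Nguyen, C. Reitwießner, A. Selman, and M. Witek. Autoreducibility of complete sets for log-space and polynomial-time reductions. In *Proc. 40th ICALP*, Part I, pages 473–484, 2013. ECCC TR13-047.

[6] S. Hirahara. Identifying an honest $\mathrm{EXP}^{\mathrm{NP}}$ oracle among many. In *Proc. 30th CCC*, LIPIcs 33, 2015. arXiv:1502.07258.

[7] D. Nguyen and A. Selman. Non-autoreducible sets for NEXP. In *Proc. 31st STACS*, LIPIcs 25, pages 590–601, 2014.

[8] L. Stockmeyer. The polynomial-time hierarchy. *Theoretical Computer Science*, 3:1–22, 1976.

[9] A. Tarski and R. Vaught. Arithmetical extensions of relational systems. *Compositio Mathematica*, 13:81–102, 1957.

[10] B. Trakhtenbrot. On autoreducibility. *Doklady Akademii Nauk SSSR*, 192:1224–1227, 1970.

[11] C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science*, 3:23–33, 1976.
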